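# Koszul duality without the artinian hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu characterized generalized Koszul rings by their Yoneda ring, double dual, associated graded ring and opposite ring, assuming that the degree zero part is artinian. We extend the characterization to an arbitrary ring with an ideal whose quotient is semisimple. Left–right symmetry holds unconditionally. The criterion by the associated graded ring holds exactly when certain inverse limits of Tor groups vanish. We prove this vanishing for large classes of non-artinian rings, and show that it fails in general. We also remove the Koszul, basic and ground field hypotheses from their criterion for Artin–Schelter regularity.

## 1. Introduction

Modules are left modules unless stated otherwise, and semisimple rings are artinian. Let $B$ be an $\mathbb N$-graded ring with $B_0$ semisimple. A graded $B$-module is *linear* if it has a graded projective resolution whose $i$-th term is generated in degree $i$. The ring $B$ is *classically Koszul* if $B_0$ is linear [BGS].

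### Previous results

Let $A$ be an $\mathbb N$-graded ring generated in degree 1, with $A_0$ left noetherian and semiperfect. Suppose $A$ is *left finite*: each $A_j$ is a finitely generated left $A_0$-module. Let $J$ be the graded Jacobson radical and $E(A)$ the Yoneda ring of $A/J$. Building on Green and Martínez-Villa [GM], Li and Wu [LW] define Koszulity for such rings and consider the following conditions.

- (a) $A$ is Koszul.
- (b) $E(A)$ is classically Koszul.
- (c) $\operatorname{gr}_JA$ is classically Koszul.
- (d) $E(A)$ is generated in degree 1 and $E(E(A))\cong\operatorname{gr}_JA$.
- (e) $A^{op}$ is Koszul.

They prove (a)⇔(b)⇔(d)⇒(c). Their main theorem [LW, Theorem 1.4] adds, **when $A_0$ is artinian**, that (c)⇒(a) and, for right finite $A$, that (a)⇔(e).

For commutative noetherian local rings, (a)⇔(c) is in Herzog–Iyengar [HI], and Şega [Se, Theorem 2.2] describes Koszul modules by maps of Tor groups. Positselski and Vishik [PV] treat conilpotent coalgebras. Positselski [Po, §1] shows in great generality that Koszulity of a Yoneda ring forces it to agree with the cohomology of the nilpotent completion. The implication (4)⇒(3) below is a form of that principle.

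### New results

Let $A$ be **any ring** and $I$ an ideal with $S=A/I$ semisimple. Put $\operatorname{gr}M=\bigoplus_n I^nM/I^{n+1}M$ and $G=\operatorname{gr}A$. For a module $M$ define
$$\tau_i^n(M)=\operatorname{Tor}_i^A(A/I^n,M),\qquad L_i(M)=\varprojlim_n\tau_i^n(M),$$
and let $\nu_i^n(M):\tau_i^{n+1}(M)\to\tau_i^n(M)$ be the transition maps.

Following Şega's description, call $M$ *Koszul* if $\nu_i^n(M)=0$ for all $i,n\ge1$, and *quasi-Koszul* if this holds for $n=1$. Call $A$ (quasi-)Koszul if ${}_AS$ is. For $I=J$ these are the definitions of [LW], as explained in §2.

Write $\mathcal E(M)=\bigoplus_i\operatorname{Ext}_A^i(M,S)$ and $E=E(A)=\mathcal E(S)$. For graded rings, in particular in forming $E(E(A))$, we use graded Ext (summed over all shifts) and the graded radical, as in [LW].

**Theorem A.** *For any such pair $(A,I)$ the following are equivalent.*

1. *$A$ is Koszul.*
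2. *$A^{op}$ is Koszul.*
3. *$\operatorname{gr}A$ is classically Koszul and $L_i(S)=0$ for all $i\ge2$.*

*If $I/I^2$ is a finitely generated left module, they are also equivalent to each of:*

4. *$E(A)$ is classically Koszul.*
5. *$E(E(A))\cong\operatorname{gr}A$ as graded rings.*

No grading, chain condition, lifting of idempotents or ground field is needed. The generation hypothesis in (d) turns out to be redundant. Versions for modules are Propositions 2.1 and 4.1.

The next theorem removes the limit condition from (3).

**Theorem B.** *Let $A$ be a left finite $\mathbb N$-graded ring, with $A_0$ left noetherian and semilocal with radical $\mathfrak m$. Take $I=J=\mathfrak m\oplus A_{\ge1}$. Assume:*

- **(K)** *$\bigcap_n\mathfrak m^nX=0$ for every finitely generated $A_0$-module $X$.*
- **(C)** *For each $j$ there is $c$ with $A_j\mathfrak m^c\subseteq\mathfrak mA_j$.*

*Then a left finite bounded below graded module $M$ is Koszul if and only if $\operatorname{gr}M$ is linear. In particular, $A$ is Koszul if and only if $\operatorname{gr}A$ is classically Koszul.*

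*Both assumptions hold if $A_0$ is left artinian. They also hold if $A$ is left and right finite and $A_0$ is a two-sided noetherian semilocal ring that is $\mathfrak m$-adically complete or fully bounded (for example commutative, or PI).*

Theorems A and B contain [LW, Theorem 1.4]. Some hypothesis is needed in Theorem B, because (c)⇒(a) is false in the general setting of [LW].

**Theorem C.**

(i) *There is a local, left noetherian PI ring $A=A_0\oplus A_1$, left finite over a discrete valuation ring $A_0$, such that $\bigcap J^n=0$ and $\operatorname{gr}A$ is classically Koszul, but $A$ is not even quasi-Koszul.*

(ii) *Let $R$ be any left noetherian semiperfect algebra over a field $k$ that is not left artinian and has $\operatorname{gr}R$ classically Koszul. There are a simple artinian ring $Q$ and a left finite graded ring $A=A_0\oplus A_1$ with $A_0=Q\times R\times k$, such that $\operatorname{gr}A$ is classically Koszul but $A$ is not quasi-Koszul.*

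The ring in (i) satisfies (K). Placed entirely in degree zero, it satisfies (C). So neither assumption can be dropped from Theorem B.

Finally, as in [LW, Definition 6.1], call a graded ring $A$ *AS regular of dimension $d$* if:

- its graded global dimension is $d$;
- $\operatorname{Ext}_A^i(T,A)=0$ for all graded simple $T$ and $i\ne d$;
- $\operatorname{Ext}^d_A(-,A)$ induces a bijection between the isomorphism classes of graded simple left and right modules.

**Theorem D.** *Let $A$ be a left and right finite $\mathbb N$-graded ring with $A_0$ two-sided noetherian and semiperfect. Then $E(A)$ is quasi-Frobenius if and only if $A$ is a finite product of AS regular rings.*

*If moreover $A$ is Koszul and $J/J^2$ is finitely generated on both sides, then $A$ is AS regular of dimension $d$ if and only if $\operatorname{gr}A$ is.*

The criterion by $E(A)$ was known for connected Koszul algebras [Sm], Koszul quiver algebras [MV], connected graded algebras [LPWZ, Corollary D], and basic locally finite Koszul algebras over a field [LW, Theorem 1.5]. Products must be allowed even in the last setting, as $k\times k[x]$ shows.

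## 2. The associated graded module

Let $0\to N\to P\to M\to0$ be exact with $P$ projective, and put $F^n=N\cap I^nP$. Then, compatibly with the transition maps,
$$\tau_1^n(M)=F^n/I^nN,\qquad \tau_{i+1}^n(M)\cong\tau_i^n(N)\quad(i\ge1).\tag{2.1}$$
Thus $\nu_1^n(M)=0$ means $N\cap I^{n+1}P\subseteq I^nN$. In a minimal resolution $N\subseteq IP$, so the reverse inclusion is automatic. Our definitions therefore agree with [LW, Definition 3.6].

Over an $\mathbb N$-graded ring $B$ with $B_0$ semisimple, every bounded below graded module has a minimal graded projective resolution. We write $\Omega$ for the minimal syzygy. If $X$ is generated in degree 0, then $\Omega X=\ker(B\otimes_{B_0}X_0\to X)$.

**Proposition 2.1.** *An arbitrary $A$-module $M$ is Koszul if and only if $\operatorname{gr}M$ is linear and $L_i(M)=0$ for all $i\ge1$.*

*Proof.* Put $X=\bigoplus F^n/F^{n+1}$. There is an exact sequence
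$$0\to X\to\operatorname{gr}P\to\operatorname{gr}M\to0,\qquad \operatorname{gr}P=G\otimes_SP/IP.$$
Since $X_0$ is a summand of $P/IP$, the submodule $V=GX_0\cong G\otimes_SX_0$ is projective, and $(\operatorname{gr}P)/V=G\otimes_SM/IM$. Hence $U:=X/V$ is $\Omega(\operatorname{gr}M)$. Explicitly,
$$V_n=(I^nN+F^{n+1})/F^{n+1},\qquad U_n=F^n/(I^nN+F^{n+1}).$$

Suppose all $\nu_1^n(M)$ vanish, so that $F^{n+1}\subseteq I^nN$ for $n\ge0$. Then $V_n=I^nN/F^{n+1}$ and $U_{n+1}=F^{n+1}/I^{n+1}N$. This gives an exact sequence of graded $G$-modules $0\to U(1)\to\operatorname{gr}N\to V\to0$. Therefore
$$\operatorname{gr}N\cong\Omega(\operatorname{gr}M)(1)\oplus V.\tag{2.2}$$

If $M$ is Koszul, so is $N$. The module $\operatorname{gr}N$ is generated in degree 0. By (2.2) and induction on $i$, for all Koszul modules at once, $\Omega^i(\operatorname{gr}M)$ is generated in degree $i$. So $\operatorname{gr}M$ is linear. Clearly $L_i(M)=0$ for $i\geq1$.

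Conversely, assume the two conditions. Since $U$ is generated in degree 1,
$$F^{n+1}=I^nF^1+I^{n+1}N+F^{n+2}\subseteq I^nN+F^{n+2}.$$
Let $Y_n=(F^{n+1}+I^nN)/I^nN$ be the image of $\nu_1^n(M)$. The inclusion says that $Y_{n+1}\to Y_n$ is onto for every $n$. Every element of $Y_n$ therefore lifts to $L_1(M)=0$, and so $\nu_1^n(M)=0$.

Now (2.2) shows that $\operatorname{gr}N$ is linear, and (2.1) gives $L_i(N)=0$ for $i\ge1$. Repeating the argument with $N$ shows that all $\nu_i^n(M)$ vanish. ∎

The system $\tau_1^n(S)=I^n/I^{n+1}$ has zero transition maps, so $L_1(S)=0$. Taking $M=S$ proves **(1)⇔(3)** of Theorem A.

## 3. Left–right symmetry

We need a version of the linear part of a resolution [HI] that does not require minimal resolutions. For any projective resolution $(P_\bullet,d)$ of $M$, put
$$\Lambda_{i,m}(M)=H_i(I^mP_\bullet/I^{m+1}P_\bullet)=\operatorname{Tor}_i^A(G_m,M)=G_m\otimes_S\operatorname{Tor}_i^A(S,M),$$
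with $\Lambda_{i,m}=0$ for $m<0$. The sequence $0\to G_{m+1}\to I^m/I^{m+2}\to G_m\to0$ gives natural connecting maps
$$\delta:\Lambda_{i,m}(M)\to\Lambda_{i-1,m+1}(M),\qquad[x]\mapsto[dx].$$
We have $\delta^2=0$. Let $H_{i,m}(M)$ be the homology at $\Lambda_{i,m}(M)$. The next lemma adapts [Se, Theorem 2.2].

**Lemma 3.1.** *$M$ is Koszul if and only if $H_{i,m}(M)=0$ for all $i\ge1$ and all $m$.*

*Proof.* The equality $\nu_i^n(M)=0$ means
$$x\in P_i,\quad dx\in I^{n+1}P_{i-1}\quad\Longrightarrow\quad x\in I^nP_i+dP_{i+1}.\tag{$*$}$$
This is trivially true for $n=0$.

Assume the homology vanishes, and let $dx\in I^{n+1}P_{i-1}$. If $x\in I^mP_i$ with $m<n$, then $[x]\in\Lambda_{i,m}$ is a $\delta$-cycle, hence a $\delta$-boundary. Subtracting an element of $dP_{i+1}$ moves $x$ into $I^{m+1}P_i$ without changing $dx$. Starting from $m=0$, we obtain $(*)$.

Conversely, assume $(*)$ for all $i\geq1$ and all $n$. Let $[x]\in\Lambda_{i,m}$ be a $\delta$-cycle. After changing $x$ by an element of $I^{m+1}P_i$, we have $dx\in I^{m+2}P_{i-1}$. By $(*)$, $x\equiv dy\pmod{I^{m+1}P_i}$ for some $y$. If $m=0$, then $[x]=0$. If $m\ge1$, then $dy\in I^mP_i$, and $(*)$ lets us take $y\in I^{m-1}P_{i+1}$. Then $[x]=\delta[y]$. ∎

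Say that $M$ *satisfies* (Z) if $\operatorname{Tor}_i^A(S,IM)\to\operatorname{Tor}_i^A(S,M)$ is zero for all $i\ge0$. Write $\bar M=M/IM$.

**Proposition 3.2.** *Suppose $A$ is Koszul. Then a module $M$ is Koszul if and only if $I^nM$ satisfies* (Z) *for all $n\ge0$.*

*Proof.* If $M$ satisfies (Z), there are exact sequences
$$0\to\Lambda_{i,m}(M)\to\Lambda_{i,m}(\bar M)\to\Lambda_{i-1,m}(IM)\to0.$$
They commute with $\delta$ up to sign, because connecting maps in the two variables of Tor anticommute. We obtain exact sequences
$$H_{i+1,m-1}(\bar M)\to H_{i,m-1}(IM)\to H_{i,m}(M)\to H_{i,m}(\bar M).$$
The module $\bar M$ is a summand of a direct sum of copies of $S$, so it is Koszul. Thus (Z) implies
$$H_{i,m}(M)\cong H_{i,m-1}(IM)\qquad(i\ge1).\tag{3.1}$$
If all $I^nM$ satisfy (Z), then $H_{i,m}(M)\cong H_{i,-1}(I^{m+1}M)=0$, and $M$ is Koszul.

Conversely, let $M$ be Koszul. For $i\ge1$, the equality $H_{i,0}(M)=0$ says that
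$$\delta:\operatorname{Tor}_i^A(S,M)\to G_1\otimes_S\operatorname{Tor}_{i-1}^A(S,M)$$
is injective. The map $\operatorname{Tor}_i^A(S,M)\to\operatorname{Tor}_i^A(S,\bar M)$ is bijective for $i=0$. By naturality of $\delta$, exactness of $G_1\otimes_S-$ and induction, it is injective for all $i$. Hence $M$ satisfies (Z). By (3.1), $IM$ is Koszul, and we can repeat. ∎

The module $A$ satisfies (Z). For $n\ge1$ and $i\ge0$ we have $\operatorname{Tor}_i^A(S,I^n)\cong\operatorname{Tor}_{i+1}^A(S,A/I^n)$, compatibly in $n$. So, for any pair $(A,I)$,
$$A^{op}\text{ is Koszul}\iff\text{every left module }I^n\ (n\geq0)\text{ satisfies (Z)}.\tag{3.2}$$
The free module ${}_AA$ is always a Koszul module. Proposition 3.2 and (3.2) therefore give (1)⇒(2). Applying this to $A^{op}$ proves **(1)⇔(2)**.

## 4. The Yoneda ring

In this section $I/I^2$ and $\bar M$ are finitely generated. Hence so is each $\operatorname{gr}_nM=I^nM/I^{n+1}M$. The arguments apply unchanged to graded modules and graded Ext.

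The functor $\operatorname{Hom}_S(-,S)$ is exact and faithful, and
$$\operatorname{Ext}_A^i(M,S)=\operatorname{Hom}_S(\operatorname{Tor}_i^A(S,M),S).\tag{4.1}$$
So $M$ satisfies (Z) exactly when $\mathcal E(\bar M)\to\mathcal E(M)$ is onto. Since $\bar M$ is a summand of a finite sum of copies of $S$, we have $\mathcal E(\bar M)=E\otimes_{E^0}\operatorname{Hom}_A(M,S)$.

Thus $M$ satisfies (Z) exactly when $\mathcal E(M)$ is generated in degree 0. In that case the long exact sequence gives $\Omega\mathcal E(M)\cong\mathcal E(IM)(-1)$. Iterating,
$$\mathcal E(M)\text{ is linear}\iff\text{every }I^nM\ (n\geq0)\text{ satisfies (Z)}.\tag{4.2}$$
As $\mathcal E(A)=E^0$, statements (3.2) and (4.2) prove **(2)⇔(4)**.

**Proposition 4.1.** *Suppose $A$ is Koszul. Then $E(E(A))\cong G$ as graded rings. The module $M$ is Koszul if and only if $\mathcal E(M)$ is linear. In that case $\operatorname{Ext}_E^\bullet(\mathcal E(M),E^0)\cong\operatorname{gr}M$ as graded $G$-modules.*

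*Proof.* The equivalence follows from Proposition 3.2 and (4.2). For Koszul $M$, the discussion above gives the minimal resolution of $\mathcal E(M)$ used in [GM, LW]:
$$R_n(M)=\mathcal E(\operatorname{gr}_nM)(-n).$$
Its differentials are Yoneda multiplication by the classes of the extensions $I^nM/I^{n+2}M$. It is therefore contravariantly functorial in $M$. By minimality,
$$\operatorname{Ext}_E^n(\mathcal E(M),E^0)=\operatorname{Hom}_{S^{op}}(\operatorname{Hom}_S(\operatorname{gr}_nM,S),S)\cong\operatorname{gr}_nM.$$
Here the class of $y\in I^nM$ corresponds to evaluation $\mathrm{ev}_y$.

The map $\rho_y:A\to I^nM$, $a\mapsto ay$, induces a chain map
$$\rho_y^*:R_{n+\bullet}(M)=R_\bullet(I^nM)(-n)\to R_\bullet(A)(-n)$$
lifting $\mathrm{ev}_y$. For $x\in I^m$, the Yoneda product is therefore
$$\mathrm{ev}_x\cdot\mathrm{ev}_y=\mathrm{ev}_x\circ\rho_y^*=\mathrm{ev}_{xy}.$$
Taking $M=A$ gives the ring isomorphism. The general case gives the module isomorphism. ∎

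It remains to prove **(5)⇒(4)**. Let $Q=E^{>0}/(E^{>0})^2$. Then
$$\operatorname{Ext}_E^1(E^0,E^0)=\bigoplus_{j\ge1}\operatorname{Hom}_{E^0}(Q_j,E^0).$$
By (5), this has the same finite length over $\operatorname{Ext}_E^0(E^0,E^0)$ as $G_1$ has over $S$. Since $Q_1=E^1=\operatorname{Hom}_S(G_1,S)$, the summand $j=1$ already has that length. So the other summands vanish, and $\operatorname{Ext}_E^1(E^0,E^0)$ lies in internal degree $-1$.

By (5) again, $E(E(A))$ is generated in cohomological degree 1. Hence $\operatorname{Ext}_E^n(E^0,E^0)$ lies in internal degree $-n$ for all $n$. This says that the minimal resolution of $E^0$ is linear. Theorem A is proved. ∎

## 5. Proof of Theorem B

By Proposition 2.1, it suffices to show $L_i(M)=0$ for $i\ge1$. Choose $0\to N\to P\to M\to0$ with $P$ graded free, left finite and bounded below. Then $N$ is also left finite and bounded below, so by (2.1) it suffices to treat $i=1$. We may assume $P_{<0}=0$.

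Fix a degree $j\geq0$ and an integer $r\geq1$. The submodule $N_j/\mathfrak m^rN_j$ of $P_j/\mathfrak m^rN_j$ has finite length. By (K), there is therefore $s$ with
$$N_j\cap\mathfrak m^sP_j\subseteq\mathfrak m^rN_j.$$

Choose $c\ge1$ satisfying (C) for $A_1,\dots,A_j$. Then $A_a\mathfrak m^{cb}\subseteq\mathfrak m^bA_a$ for $1\le a\le j$ and all $b$. The group $(J^nP)_j$ is a sum of products
$$\mathfrak m^{b_0}A_{a_1}\mathfrak m^{b_1}\cdots A_{a_q}\mathfrak m^{b_q}P_{j'},\qquad a_l\ge1,\quad j'+\sum a_l=j,\quad q+\sum b_l=n.$$
Here $q\le j$. If $n\ge j+(j+1)c^js$, then some $b_l\ge c^js$. Moving that factor to the left gives $(J^nP)_j\subseteq\mathfrak m^sP_j$. Hence $(N\cap J^nP)_j\subseteq(J^rN)_j$.

So $\tau_1^n(M)\to\tau_1^r(M)$ vanishes in degree $j$ for large $n$. As $j$ and $r$ were arbitrary, $L_1(M)=0$.

We now check the assumptions in the stated cases. Both are trivial if $\mathfrak m$ is nilpotent.

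*(C) when $A$ is right finite and $A_0$ is right noetherian.* Lenagan's theorem [MR, Theorem 4.1.6] says that a bimodule which has finite length on one side and is noetherian on the other has finite length on both. Thus $A_j/\mathfrak mA_j$ has finite length on the right, and a power of $\mathfrak m$ kills it.

*(K) when $A_0$ is complete.* Write $X$ as the cokernel of $f:A_0^a\to A_0^b$. Suppose $x\in\operatorname{im}f+\mathfrak m^nA_0^b$ for all $n$. The solutions of $f(v)=x$ modulo $\mathfrak m^n$ form a nonempty coset of a submodule of the finite length module $(A_0/\mathfrak m^n)^a$. These cosets form a Mittag-Leffler system, so their limit is nonempty. By completeness, $x\in\operatorname{im}f$.

*(K) when $A_0$ is fully bounded noetherian.* This class includes the two-sided noetherian PI rings [MR, §13.6]. By Jategaonkar [Ja], a finitely generated module with essential socle over such a ring has finite length. Given $0\ne x\in X$, choose $Y\subset X$ maximal with $x\notin Y$. Then $X/Y$ has simple essential socle. So $\mathfrak m^nX\subseteq Y$ for some $n$, and $x\notin\mathfrak m^nX$. ∎

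## 6. Proof of Theorem C

Both constructions use Herstein's idea [He] of letting the radical act invertibly on one side of a bimodule. For any pair $(A,J)$,
$$\tau_2^n(S)=\operatorname{Tor}_1^A(A/J^n,J)=\ker(J^n\otimes_AJ\to J).\tag{6.1}$$

**Lemma 6.1.** *Let $A=A_0\oplus A_1$ with $A_1^2=0$ and $J=\mathfrak m\oplus A_1$. Suppose $x\in A_1\mathfrak m$ and $y\in A_1$ have*
$$x\otimes y\ne0\quad\text{in}\quad(A_1/\mathfrak mA_1)\otimes_{A_0}(A_1/A_1\mathfrak m).$$
*Then $A$ is not quasi-Koszul.*

*Proof.* For $p,q\in J$ and $a\in A$, the degree one components satisfy $(pa)_1\equiv p_1a_0$ modulo $\mathfrak mA_1$, and $(aq)_1\equiv a_0q_1$ modulo $A_1\mathfrak m$. So $p\otimes q\mapsto p_1\otimes q_1$ is a well-defined map from $J\otimes_AJ$ to the displayed group. Hence $x\otimes y\neq0$ in $J\otimes_AJ$. Since $x\in J^2$ and $xy=0$, formula (6.1) gives $\nu_2^1(S)\ne0$. ∎

**Proof of (i).** Let $k=\mathbb Q(u_0,u_1,\dots)$, and let $\theta:k\to k$ send $u_i$ to $u_{i+1}$. Then $u=u_0$ is transcendental over $\theta(k)$. Put
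$$O=k[t]_{(t)},\qquad W=O[z]/(z(z-u)-t).$$
The ring $W$ is a localization of $k[z]$ and is free of rank two over $O$. Its maximal ideals are $(z)$ and $(z-u)$.

Define $\varphi:k[t]\to W$ by $\varphi|_k=\theta$ and $\varphi(t)=z$. If $f(0)\ne0$, then $\varphi(f)$ vanishes neither at $z=0$ nor at $z=u$, so it is a unit. Thus $\varphi$ extends to $O$.

Make $W$ and $W'=O$ into $O$-bimodules by
$$a\cdot w\cdot b=aw\varphi(b),\qquad a\cdot w'\cdot b=aw'\,b(0).$$
Let $A_0=O$, $A_1=W\oplus W'$ and $A_1^2=0$. The ring $A$ is local. It is left noetherian, being finitely generated as a left $O$-module. It satisfies the identity $[x_1,x_2][x_3,x_4]=0$. Since $t\in zW$,
$$J^n=t^nO\oplus z^{n-1}W\oplus t^{n-1}W'\qquad(n\ge1).$$
In particular $\bigcap J^n=0$.

We have $G=k[t]\oplus B$, where $B$ is the square-zero ideal coming from $A_1$. As $t\equiv-uz\pmod{z^2W}$, the ideal $B$ is free as a left $k[t]$-module on two generators of degree one. Put $Y=G/B$. Then $\Omega Y=B\cong Y(-1)^2$, so $Y$ is linear. The sequence $0\to Y(-1)\xrightarrow{t}Y\to k\to0$ now shows that $\operatorname{Tor}_i^G(k,k)$ is concentrated in degree $i$. Hence $G$ is classically Koszul.

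Apply Lemma 6.1 to $x=1_W\cdot t=z$ and $y=1_{W'}$. Their tensor is the class of $z$ in the summand
$$(W/tW)\otimes_OW'\cong k[z]/(z(z-u)).$$
This is nonzero, so $A$ is not quasi-Koszul. ∎

**Proof of (ii).** The radical $\mathfrak r$ of $R$ is not nilpotent, since otherwise $R$ would be left artinian. The prime radical of $R$ is nilpotent, so some prime ideal $\mathfrak p$ does not contain $\mathfrak r$. Let $Q$ be the left Goldie quotient ring of $R/\mathfrak p$. The nonzero ideal $(\mathfrak r+\mathfrak p)/\mathfrak p$ contains a regular element, so $Q\mathfrak r=Q$.

Set $A_0=Q\times R\times k$, $A_1={}_QQ_R\oplus{}_RR_k$ and $A_1^2=0$. Then $A$ is left finite, and $J^n=\mathfrak r^n\oplus(Q\oplus\mathfrak r^{n-1})$ for $n\ge1$. Thus
$$G=Q\times\begin{pmatrix}\operatorname{gr}R&(\operatorname{gr}R)(-1)\\0&k\end{pmatrix}.$$
Let $C_1,C_2$ be the two columns of the matrix ring. A linear $\operatorname{gr}R$-resolution of $R/\mathfrak r$ is also a linear $G$-resolution, because $C_1=\operatorname{gr}R$ is $G$-projective. The module $k$ has the resolution $0\to C_1(-1)\to C_2\to k\to0$, and $Q$ is projective. So $G$ is classically Koszul.

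Lemma 6.1 applies to the elements $x=1_Q$ and $y=1_R$ of $A_1$, whose tensor is $1\in Q\otimes_RR=Q$. ∎

## 7. Proof of Theorem D

Left or right finite bounded below graded modules satisfy Nakayama's lemma. They have minimal projective resolutions whose terms have the same finiteness properties [LW, Lemma 2.2 and Proposition 2.3]. For a finitely generated graded $M$, these give
$$\operatorname{pd}M\le\operatorname{pd}S_A=\sup\{i:\operatorname{Tor}_i^A(S,S)\ne0\}=\operatorname{pd}{}_AS.$$
So the graded global dimension is $\operatorname{pd}{}_AS$. Recall that a ring is quasi-Frobenius exactly when it is left artinian and left self-injective.

**Step 1. Either condition implies that $S$ has a finite resolution by finitely generated projectives.**

If $E$ is left artinian, then $E^i=0$ for large $i$, and each $E^i$ has finite length over $E^0$. The claim follows from the minimal resolution.

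For an AS regular ring we argue as in [SZ]. Let $P_\bullet$ be the minimal resolution of a graded simple module $T$. Suppose $i$ is maximal such that $P_i$ is not finitely generated. For arbitrarily large $j$, projection onto a summand gives a map $f:P_i\to A$ of degree $-j$ whose image is not in $J$. Both $\operatorname{Hom}_A(P_{i+1},A)$ and $\operatorname{Ext}_A^i(T,A)$ are bounded below. So for large $j$ the map $f$ is a cocycle and then a coboundary. By minimality its image lies in $J$, a contradiction.

From now on assume the conclusion of Step 1. Then $E$ is left artinian with radical $E^{>0}$.

**Step 2. Let $T$ be graded simple of projective dimension $d$. Then $\mathcal E(T)$ is injective if and only if $\operatorname{Ext}^n_A(T,A)$ is zero for $n\ne d$ and simple for $n=d$.**

Let $X=\operatorname{Hom}_A(P_\bullet,A)$, where $P_\bullet$ is the minimal resolution of $T$. Since $H^d(X)\otimes_AS=\operatorname{Ext}_A^d(T,S)\neq0$, the module $H^d(X)$ has a graded simple quotient $T'$. This gives a map $\phi:X\to T'[-d]$. The condition on $\operatorname{Ext}_A(T,A)$ says exactly that $\phi$ is a quasi-isomorphism.

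The natural transformation $\phi\otimes_A^{\mathbf L}-$, evaluated at $S$, gives a map of left $E$-modules
$$c:\mathcal E(T)\to D:=\bigoplus_n\operatorname{Tor}_n^A(T',S).$$
It maps $\operatorname{Ext}_A^d(T,S)$ onto $D_0=T'$, which is a simple module over $E^0=S^{op}$.

The $E$-linear map
$$D\to\operatorname{Hom}_{E^0}(E,D_0),\qquad v\mapsto(\xi\mapsto(\xi v)_0),$$
is bijective. Indeed, by additivity it suffices to check this with $S$ in place of $T'$. By (4.1), it is then, up to sign, the biduality map of each finite length module $\operatorname{Tor}_n^A(S,S)$. So $D$ is coinduced from a simple module over the semisimple ring $E^0$. It is therefore injective with simple socle, and in particular indecomposable.

If $\phi$ is a quasi-isomorphism, then $\mathcal E(T)\cong D$ is injective.

Conversely, suppose the indecomposable projective module $\mathcal E(T)$ is injective. Its socle is then simple, so it equals the top degree part $\operatorname{Ext}_A^d(T,S)$. As $c$ is nonzero on the socle, $c$ is injective. It therefore splits, and is bijective because $D$ is indecomposable. Hence the cone $C$ of $\phi$ satisfies $C\otimes_A^{\mathbf L}S=0$. If $C$ were not acyclic, its highest nonzero cohomology $H$ would satisfy $H\otimes_AS=0$. But $H$ is right finite and bounded below, so this contradicts Nakayama's lemma.

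Steps 1 and 2 show that a finite product of AS regular rings has a quasi-Frobenius Yoneda ring.

**Step 3. The converse.**

Suppose $E$ is quasi-Frobenius. Fix a complete set of orthogonal primitive idempotents of $A_0$, and let $e_1,\dots,e_r$ represent their isomorphism classes. Put $T_i=Se_i$ and $d_i=\operatorname{pd}T_i$. By Step 2,
$$\mathbf R\!\operatorname{Hom}_A(T_i,A)\cong T_i'[-d_i],$$
where $T_i'$ is a grading shift of $e_{\pi(i)}S$ for some index $\pi(i)$. The functor $\mathbf R\!\operatorname{Hom}_A(-,A)$ is a duality on perfect complexes. So $\pi$ is a permutation, and
$$\operatorname{Ext}_A^n(T_i,T_j)\cong\operatorname{Ext}_{A^{op}}^{\,n+d_j-d_i}(T_j',T_i').$$
It remains to split $A$ according to the values of $d_i$.

Write $i\to j$ if $e_j(J/J^2)e_i\ne0$. This is equivalent both to $\operatorname{Ext}_A^1(T_i,T_j)\ne0$ and to $\operatorname{Ext}_{A^{op}}^1(e_jS,e_iS)\ne0$. Between simple modules with different indices, Ext vanishes in degrees $\le0$. The displayed isomorphism therefore gives
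$$i\to j\ \Rightarrow\ d_i\le d_j,\qquad\qquad\pi(i)\to\pi(j)\ \Rightarrow\ d_i\ge d_j.\tag{7.1}$$

Let $\Sigma$ be a set of indices with no arrow leaving it. Let $e$ be the sum of the fixed idempotents whose class lies in $\Sigma$, and put $f=1-e$. We claim that
$$fAe=0.\tag{7.2}$$
Put $W=fAe$. Since $fSe=0$ and $f(J/J^2)e=0$, we have $W=fJ^2e=(fJf)W+W(eJe)$. If $W_l$ were the lowest nonzero component, then
$$W_l=(f\mathfrak mf)W_l+W_l(e\mathfrak me).$$
Because $A_l$ is noetherian over $A_0$ on both sides, $W_l$ is finitely generated over $fA_0f$ on the left and over $eA_0e$ on the right. Nakayama's lemma on the right gives $W_l=(f\mathfrak mf)W_l$. On the left it then gives $W_l=0$. This proves (7.2).

Take for $\Sigma$ the set of indices reachable from $i$, including $i$. By (7.2) and induction along the resolution, the minimal resolution of $T_i$ involves only shifts of $Ae_j$ with $j\in\Sigma$. The dual of its last term maps onto $T_i'$, so $\pi(i)\in\Sigma$. By (7.1), $d_i\le d_{\pi(i)}$. Since $\pi$ permutes a finite set, $d_i=d_{\pi(i)}$ for all $i$.

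The two implications in (7.1) now show that $i\to j$ forces $d_i=d_j$. Apply (7.2) to each set $\{i:d_i=d\}$ and to its complement. The corresponding idempotent $e$ is central, and $eA$ is AS regular of dimension $d$. This proves the first assertion.

**Step 4. The associated graded ring.**

The proof so far shows that $A$ is AS regular of dimension $d$ exactly when $E(A)$ is quasi-Frobenius with left socle in degree $d$. Under the additional hypotheses, $G$ is left and right finite, so the same criterion applies to $G$.

By Theorem A, $E$ is classically Koszul and $G\cong E(E)$. Since $E^1$ is finitely generated over $E^0$, the ring $E$ is left finite. Theorems A and B applied to $E$ give $E(G)\cong E(E(E))\cong\operatorname{gr}E=E$ as graded rings. The second assertion follows. ∎

## 8. A remaining case

We do not know whether (K) can be omitted from Theorem B when $A_0$ is noetherian on both sides. A positive answer would prove Jacobson's conjecture, $\bigcap J^n=0$, for every two-sided noetherian semilocal ring $R$ with $\operatorname{gr}R$ classically Koszul.

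To see this, put $N=\bigcap J^n$. The ring $R/N$ has the same associated graded ring as $R$, so it would be Koszul. Write $x\in N$ as $\sum a_lb_l$ with $a_l\in J^2$ and $b_l\in J$. By (6.1) for $R/N$, the element $\sum a_l\otimes b_l$ vanishes in $(J/N)\otimes_R(J/N)$. Hence $x\in NJ+JN$. So $N=NJ+JN$, and Nakayama's lemma on both sides gives $N=0$.
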